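# A short proof that almost every Lattès map is a one-tile subdivision map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cannon, Floyd and Parry proved that, outside finitely many analytic conjugacy classes, every Lattès map is the subdivision map of a finite subdivision rule with one tile type. We give a short elementary proof that also recovers their tile shapes. A single construction handles all rigid maps of large degree, and it shows that degree at least 90 suffices.

## 1. Introduction

As in [CFP10], a *Lattès map* is a rational map $f$ whose critical points are all simple and whose postcritical set $P$ consists of exactly four points, none of them critical. Such a map is a quotient of an affine map $z\mapsto\alpha z+\beta$. It is *nonrigid* if $\alpha$ is real and *rigid* otherwise.

An *H-tree* is a tree in the sphere shaped like the letter H: it has five edges and two trivalent vertices, and its four leaves are the points of $P$.

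**Theorem.**

* **(A)** *Every Lattès map of degree at least $90$ is the subdivision map of a finite subdivision rule with one tile type, whose 1-skeleton is an H-tree.*
* **(B)** *Every nonrigid Lattès map is the subdivision map of a finite subdivision rule with one tile type, whose 1-skeleton is an arc with vertex set $P$.*
* **(C)** *Outside finitely many analytic conjugacy classes, every Lattès map is the subdivision map of a finite subdivision rule with one tile type.*

### Previous results

Statement (C) is the main result of Cannon, Floyd and Parry [CFP10]. They deduce it from (B) and from (A) with an unspecified degree bound. The H-tree and the arc are their types 5 and 1. They also exhibit a quadratic Lattès map with no one-tile rule, so exceptions do occur.

For general postcritically finite rational maps, subdivision rules are known to exist for all sufficiently high iterates. This is due to Bonk–Meyer [BM] and Cannon–Floyd–Parry [CFP07] when no critical point is periodic, and to Cui–Gao–Zeng [CGZ] in general. Those results do not give (A) or (C), and I know of no proof of either other than the original one.

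The difficulty lies in (A). The underlying lattice can degenerate as the degree grows, so large degree does not force preimages of a tile to be small in all directions. The proof in [CFP10] (I follow the arXiv version) has three parts:

1. It approximates a parallelogram by edge paths in a hexagonal tiling. Seven lemmas, with case distinctions on the matrix of $\alpha$, control the corners and the combinatorial mesh.
2. Three infinite families escape this argument. They are treated by pictures, with details left to the reader.
3. The resulting rule is correct only up to isotopy. The theory of expansion complexes [CFP06, CFP07] turns the isotopy into a conjugacy.

### What is new

The proof of (A) and the explicit bound are new. There are two simplifications.

* For a rigid map with affine lift $A$, we use the coordinates $(y\circ A,\,y)$, where $y$ is normalized height. Then $A$ sends vertical lines to horizontal lines, however degenerate the lattice is. One rule, justified by one inequality, redraws a brick wall inside itself, with no exceptional families (§4).
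* A direct expansion argument on the wall turns this drawing into an exactly invariant tree (§3). It needs no isotopies, mesh conditions or expansion complexes.

Apart from elementary topology and lattice reduction, the only input is the classical affine description of Lattès maps.

Several ideas are borrowed. The brick wall is combinatorially the hexagonal tiling of [CFP10], and redrawing it along its own edges is their idea. The limit $\lim A^{-n}\phi^n$ used below is the classical semiconjugacy formula (see [F]). It also underlies Dekking's recurrent sets [D] and appears in [CFP07]. The easy arguments for (B) and for deducing (C) are essentially those of [CFP10], and are included for completeness.

## 2. Standard facts

**The affine model** ([DH, §9], [M]). For a Lattès map $f$ there are a lattice $\Lambda\subset\mathbb C$, a holomorphic map $\wp:\mathbb C\to\widehat{\mathbb C}$, and a map $A(z)=\alpha z+\beta$ with $A(\Lambda)\subset\Lambda$, such that
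$$f\circ\wp=\wp\circ A,\qquad \wp(\Lambda)=P,\qquad N:=\deg f=|\alpha|^2 .$$
The map $\wp$ identifies $\widehat{\mathbb C}$ with $\mathbb C/\Gamma$, where
$$\Gamma=\{z\mapsto\pm z+2\lambda:\lambda\in\Lambda\}.$$

The group $\Gamma$ is generated by the half-turns about points of $\Lambda$. If $g$ is the half-turn about $\lambda$, then $AgA^{-1}$ is the half-turn about $A(\lambda)$. Hence $A\Gamma A^{-1}\subset\Gamma$.

Scaling a shortest lattice vector to $1$, we may assume
$$\Lambda=\mathbb Z+\tau\mathbb Z,\qquad |\operatorname{Re}\tau|\le\tfrac12,\qquad \operatorname{Im}\tau\ge\tfrac{\sqrt3}{2}.$$
Note that $\beta=A(0)$ and $\alpha=A(1)-A(0)$ lie in $\Lambda$. Since $-A$ also lifts $f$, we may assume that either $\operatorname{Im}\alpha>0$ (the rigid case) or $\alpha$ is an integer at least $2$ (the nonrigid case).

**Subdivision rules** ([CFP01]). The map $f$ is the *subdivision map of a finite subdivision rule* if there are a finite cell structure $S$ on the sphere and a subdivision $S'$ of $S$ such that $f$ maps each open cell of $S'$ homeomorphically onto an open cell of $S$. Each closed 2-cell of $S$ must be the image of a polygon with at least three sides, its *tile type*, under a characteristic map that is a homeomorphism on each open cell.

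**Lemma 1.** *Let $T\subset\widehat{\mathbb C}$ be a finite tree with vertex set $V\supset P$. If $f(T)\subset T$ and $f(V)\subset V$, then $f$ is the subdivision map of a finite subdivision rule with one tile type and 1-skeleton $T$.*

*Proof.* Cutting the sphere along $T$ gives a polygon with at least six sides. So $T$ is the 1-skeleton of a cell structure $S$ with one 2-cell. The open edges and the open 2-cell are simply connected and contain no critical value. Hence $S$ pulls back to a cell structure $S'$ whose open cells are mapped homeomorphically by $f$. Its 1-skeleton $f^{-1}(T)$ contains $T$, and its vertex set $f^{-1}(V)$ contains $V$. Thus $S'$ subdivides $S$. ∎

## 3. From a brick wall to an invariant tree

Put $y(z)=\operatorname{Im}z/\operatorname{Im}\tau$, so that $y(\Lambda)=\mathbb Z$. Let $x$ be any real affine function on $\mathbb C$ with
$$x(\Lambda)\subset\mathbb Z\qquad\text{and}\qquad c:=x(1)-x(0)>0 .$$
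We will choose $x$ in §4 and §5. The pair $(x,y)$ is an affine coordinate system in which $\Lambda\subset\mathbb Z^2$. Lengths and directions refer to these coordinates from now on. We use two norms:
$$|(u,w)|_1=|u|+|w|,\qquad \|(u,w)\|=\max(|u|/3,\,|w|).$$

The *wall* $W$ is the union of the lines $y=j$, for $j\in\mathbb Z$, and the *rungs*
$$\{i+\tfrac12\}\times[j,j+1],\qquad i,j\in\mathbb Z,\quad i\equiv j\pmod 2 .$$
It is a trivalent graph with edges of length $1$. Each vertex $(i+\frac12,j)$ is an end of exactly one rung, and along each line the vertices are alternately tops and bottoms of rungs. For each integer $k$, the set
$$Z_k=W\cap\{|x-k|\le\tfrac12\}$$
is an infinite path that winds upward through the points $(k,j)$. Here $Z_0$ is marked by `#`:

```
y =  2   --+---+---#####---+---+--
           |       #       |
y =  1   --+---+---#####---+---+--
               |       #       |
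y =  0   --+---+---#####---+---+--
           |       #       |
y = -1   --+---+---#####---+---+--
```

Half-turns about integer points preserve $W$, so $\Gamma$ does too. Let $G\subset W$ consist of all the horizontal lines and the $\Gamma$-orbit of the rung $R_0=\{\frac12\}\times[0,1]$.

The group $\Gamma$ permutes the strips $j\le y\le j+1$ transitively. The stabilizer of a strip is generated by $z\mapsto z+2$, which is translation by $(2c,0)$. Therefore *in every strip, consecutive rungs of $G$ are $2c$ apart.*

Under $\wp$, the horizontal lines project onto the disjoint arcs $\wp([0,1])$ and $\wp([\tau,\tau+1])$, whose ends are the points of $P$. The rungs of $G$ project onto a single arc joining interior points of these two. So *$\wp(G)$ is an H-tree.*

Call a subgraph of $W$ *sparse* if it is a union of horizontal lines and *connectors*, where:

* each connector is an edge path that runs from one of these lines up to the next, never descends, and meets these lines only at its ends;
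* points on different connectors between the same two lines differ in $x$ by at least $3$.

**Lemma 2.** *Suppose that $A^{-1}$ is $\frac13$-Lipschitz for $\|\cdot\|$. Let $\phi:W\to G$ be a continuous injection such that*

1. *$\phi\circ g=(AgA^{-1})\circ\phi$ for all $g\in\Gamma$;*
2. *$\phi$ maps each edge at constant speed onto an edge path of length at least $2$, and $\phi(W)$ is sparse;*
3. *$\delta:=\sup_{p\in W}\|A^{-1}\phi(p)-p\|<\frac13$.*

*Then $f$ is the subdivision map of a finite subdivision rule with one tile type, whose 1-skeleton is an H-tree.*

*Proof.* **Step 1: local expansion.** We claim that for $p,q\in W$,
$$\|\phi p-\phi q\|<1\quad\Longrightarrow\quad|\phi p-\phi q|_1\ge2\,|p-q|_1.\tag{1}$$

Say $y(\phi p)\le y(\phi q)$. There is an arc in $\phi(W)$ from $\phi p$ to $\phi q$ that never descends. Indeed, if a line of $\phi(W)$ has height in $[y(\phi p),y(\phi q)]$, we climb to that line, move along it, and climb to $\phi q$. Otherwise both points lie strictly between two consecutive lines. Their $x$-coordinates differ by less than $3$, so they lie on the same connector, and we follow it.

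This arc climbs less than $1$, so it has at most one horizontal piece. Its length is therefore $|\phi p-\phi q|_1$. By condition 2, its preimage is an arc from $p$ to $q$ of at most half that length. This proves (1).

**Step 2: a limit map.** Put $\pi_n=A^{-n}\phi^n:W\to\mathbb C$. Condition 3, applied at $\phi^np$, gives
$$\|\pi_{n+1}(p)-\pi_n(p)\|\le3^{-n}\delta .$$
So $\pi_n$ converges uniformly to a continuous map $\pi$. By condition 1, each $\pi_n$ commutes with $\Gamma$. Hence
$$\|\pi(p)-p\|\le\tfrac32\delta<\tfrac12,\qquad \pi\phi=A\pi,\qquad \pi g=g\pi\quad(g\in\Gamma).\tag{2}$$

**Step 3: $\pi$ is injective.** Suppose $\pi p=\pi q$. By (2), $\pi\phi^np=\pi\phi^nq$, and so $\|\phi^np-\phi^nq\|<1$ for every $n$. Applying (1) repeatedly gives
$$2^n|p-q|_1\le|\phi^np-\phi^nq|_1<4$$
for every $n$. Thus $p=q$.

**Step 4: the tree.** Since $\pi$ is injective and commutes with $\Gamma$, it induces an embedding of the compact tree $\wp(G)=G/\Gamma$ into the sphere. It fixes each $\lambda\in\Lambda$, because $\pi(\lambda)$ is fixed by the half-turn about $\lambda$. So $T=\wp\pi(G)$ is an H-tree, and
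$$f(T)=\wp A\pi(G)=\wp\pi\phi(G)\subset T .$$
Being injective, $\phi$ sends branch points of $G$ to branch points of $G$. Hence $f$ sends branch points of $T$ to branch points of $T$. Since also $f(P)\subset P$, Lemma 1 applies. ∎

## 4. Proof of (A) for rigid maps

### Coordinates

Assume $\operatorname{Im}\alpha>0$ and $N\ge90$. Choose
$$x=y\circ A .$$
Then $x(\Lambda)\subset\mathbb Z$, and $c=\operatorname{Im}\alpha/\operatorname{Im}\tau$ is a positive integer.

Let $t=2\operatorname{Re}\alpha$. Since $\alpha^2-t\alpha+N=0$, the function $A(A(z))-tA(z)+Nz$ is constant. Applying $y$ to it shows that, for some constant $e$,
$$A(x,y)=(tx-Ny+e,\;x).\tag{3}$$

Put $r=|t|+2c+1$. By Cauchy–Schwarz,
$$|t|+2c\le2|\operatorname{Re}\alpha|+\tfrac4{\sqrt3}\operatorname{Im}\alpha\le\sqrt{28N/3},$$
so $3r\le\sqrt{84N}+3$. As $(N-3)^2-84N=N(N-90)+9>0$, we obtain
$$N>3r.\tag{4}$$
This is the only use of the degree bound.

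Since $r\ge|t|+3$, inequality (4) gives $N-2r>3$ and $(|t|+3)/N<\frac13$. The linear part of $A^{-1}$ is $(u,w)\mapsto(w,(tw-u)/N)$, so $A^{-1}$ is $\frac13$-Lipschitz for $\|\cdot\|$. It remains to construct $\phi$. For each even $k$, it will lay the path $Z_k$ out along the line $y=k$.

### The map $\phi$

Each vertex of $W$ is uniquely of the form $v=o\pm(\frac12,0)$, where $o=(k,j)\in\mathbb Z^2$ and $k$ is even. By (3), $A(o)$ lies on the line $y=k$, and $A(v)$ lies inside one of the two strips adjacent to that line.

> Walk from $A(o)$ along the line $y=k$: to the right if $v$ is the top of its rung, and to the left if $v$ is the bottom. Stop at the first point, at distance at least $1$ from $A(o)$, where a rung of $G$ enters the strip containing $A(v)$. Call this point $\phi(v)$ and this rung $R_v$.

The distance walked is between $1$ and $2c+1$.

Extend $\phi$ affinely over the edges of the paths $Z_k$ with $k$ even. Every other edge is horizontal and runs from $v=(k+\frac12,j)$ to $v'=(k+\frac32,j)$, with $k$ even. Map it at constant speed onto the path that climbs $R_v$, runs along the line $y=k+1$ to $R_{v'}$, and climbs $R_{v'}$. These three-segment paths will be the connectors.

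This defines a continuous map $\phi:W\to G$. We check the hypotheses of Lemma 2.

**Condition 1.** Let $g\in\Gamma$ be a half-turn. It takes the pair $(v,o)$ to another such pair $(gv,go)$, and it exchanges tops and bottoms of rungs. The half-turn $AgA^{-1}$ takes $A(v),A(o)$ to $A(gv),A(go)$, preserves $G$, and exchanges right and left. It therefore carries the walk for $v$ to the walk for $gv$, and $R_v$ to $R_{gv}$. So condition 1 holds on vertices, and then on edges because the parametrizations have constant speed.

**Injectivity and condition 2.** Follow $Z_k$ upward, with $k$ even. At height $j$ we pass first the top of a rung, then $o=(k,j)$, then the bottom of the next rung. The images of these two vertices lie to the right and to the left of $A(o)$, respectively, at distances between $1$ and $r$. When $j$ increases by $1$, the point $A(o)$ moves $N$ to the left.

Thus the images of successive vertices move steadily left, in steps of at least $2$ along horizontal edges and at least $N-2r>3$ along rungs. Hence $\phi$ maps $Z_k$ homeomorphically onto the line $y=k$.

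Now take one of the other edges, with midpoint $m=(k+1,j)$. Its image is a connector from $y=k$ to $y=k+2$, of length at least $2$. By (3),
$$A(k,j)=A(m)-(t,1),\qquad A(k+2,j)=A(m)+(t,1).$$
So both rungs of the connector, and hence all of its points, have $x$-coordinate within $|t|+2c+1=r$ of that of $A(m)$. For fixed $k$, the points $A(m)$ are spaced $N$ apart. Different connectors between these two lines therefore differ in $x$ by at least $N-2r>3$. Thus $\phi$ is injective and condition 2 holds.

**Condition 3.** The map $A^{-1}\phi-\mathrm{id}$ is piecewise affine on each edge. By convexity it suffices to bound it at the break points $p$, which are the vertices of $W$ and the preimages of the corners of connectors.

If $p$ is a vertex, let $m$ be its associated point $o$. Otherwise let $m$ be the midpoint of the edge containing $p$. In both cases,
$$p=m+(u,0),\qquad \phi(p)=A(m)+(s,0),\qquad |u|\le\tfrac12,\quad|s|\le r .$$
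By (3), $A^{-1}\phi(p)-p=(-u,-s/N)$. Hence $\delta\le\max(\frac16,\frac rN)$, which is less than $\frac13$ by (4).

Lemma 2 now proves (A) for rigid maps. ∎

## 5. Nonrigid maps

Let $\alpha\ge2$ be an integer.

**Proof of (B).** The vector $\beta$ is an integer multiple of a primitive vector of $\Lambda$. For this paragraph, choose real linear coordinates in which $\Lambda=\mathbb Z^2$ and $\beta=(0,b)$. The grid
$$(2\mathbb Z\times\mathbb R)\cup(\mathbb R\times\mathbb Z)$$
is $\Gamma$-invariant, and $A(u,w)=(\alpha u,\alpha w+b)$ maps it into itself. Its image in the sphere is the homeomorphic image of the polygonal path through $(1,0),(0,0),(0,1),(1,1)$. This is an $f$-invariant arc with vertex set $P$, so Lemma 1 applies. ∎

The next argument is not needed for (C). It only supplies the H shape claimed in (A).

**Proof of (A) for nonrigid maps.** We need only $\alpha\ge4$. Choose $x$ in §3 so that $z=x+y\tau$. Then $c=1$ and $G=W$, and $\Gamma$ acts simply transitively on the rungs. The map $A^{-1}$ is $\frac1\alpha$-Lipschitz.

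The segment $A(R_0)$ is vertical, has length $\alpha$, and ends at integer heights. Choose an integer $k$ within $\frac12$ of its $x$-coordinate. Let $\phi$ map $R_0$, upward and at constant speed, onto the shortest subarc of $Z_k$ joining those two heights.

This arc consists of $\alpha$ rungs alternating with $\alpha-1$ horizontal edges. After length $\ell=(2\alpha-1)s$, where $0\le s\le1$, it has climbed between $\ell/2$ and $(\ell+1)/2$. Both numbers are within $\frac12$ of $\alpha s$. So on $R_0$, the difference $\phi-A$ is at most $1$ horizontally and at most $\frac12$ vertically, and it is horizontal at the two ends.

Extend $\phi$ to all rungs by condition 1, and then affinely over the horizontal edges. Condition 1 and the two bounds now hold on all of $W$. In particular $\delta\le\frac1{2\alpha}<\frac13$.

Each horizontal line $L$ of $W$ is mapped increasingly onto $A(L)$, with every edge stretched to length at least $\alpha-2\ge2$. The rungs are mapped to connectors of length $2\alpha-1$. Different connectors between the same two lines differ in $x$ by at least $2\alpha-2>3$. So $\phi$ is injective and satisfies condition 2, and Lemma 2 applies. ∎

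## 6. Proof of (C)

By §4 and (B), it suffices to show that the rigid maps of degree $N<90$ form finitely many analytic conjugacy classes.

The number $t=2\operatorname{Re}\alpha$ is an integer, being the trace of multiplication by $\alpha$ on $\Lambda$. Since $t^2<4N$ and $\alpha^2-t\alpha+N=0$, there are finitely many possible $\alpha$.

Write $\alpha=a+c\tau$ with $a,c\in\mathbb Z$. Then
$$1\le c\le\tfrac{2}{\sqrt3}|\alpha|,\qquad |a|\le|\alpha|+\tfrac c2 .$$
So there are finitely many possible $\tau=(\alpha-a)/c$.

Finally, the map induced by $A$ on $\mathbb C/\Gamma$ depends on $\beta$ only modulo $2\Lambda$, which leaves at most four choices. Since $f$ is analytically conjugate to this induced map, (C) follows. ∎
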